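# Sublinear Preferential Attachment Trees: Persistence of Eigenvector Centrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We grow a random tree by joining each new vertex to an existing one, chosen with probability proportional to a function $f$ of its number of children. We rank the vertices by their entries in the Perron vector of the adjacency matrix, and determine when this ranking settles. Let $f$ be non-decreasing, unbounded and regularly varying with index $\alpha<1$.

If $\sum_i f(i)^{-2}<\infty$, then for every $K$ the top $K$ vertices and their order are almost surely eventually constant. They are the vertex of largest degree and $K-1$ of its neighbours, and with positive probability the rank of the root nevertheless diverges. If $\sum_i f(i)^{-2}=\infty$, the entry of each fixed vertex is negligible compared with the largest entry, and persistence fails for every $K$.

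We also show that, for all $k=o(n)$, the square of the $k$th eigenvalue is asymptotic to $\chi(\alpha)$ times the $k$th largest degree. The constant $\chi(\alpha)\in(1,2]$ is determined by a Volterra equation, and $\chi(1/2)=4/\pi$. The proofs combine an embedding in a Crump–Mode–Jagers process with exponential tilting of its birth clocks.

## 1. Introduction

A centrality measure ranks the vertices of a network by importance. In a growing network, such a ranking has lasting meaning only if its top positions eventually stop changing. This property is called *persistence*. Banerjee and Bhamidi [3] formulate it for an arbitrary centrality measure, and they list the eigenvector-based measure among their examples, as do Jog and Loh [19].

For several measures the question has been answered. Under regularity assumptions, degree centrality in preferential attachment trees is persistent exactly when $\sum_i f(i)^{-2}<\infty$ [3, 10, 14, 16]. Some regularity is needed, by a counterexample of Iyer [17]. Heydenreich and Lodewijks [15] study lack of persistence when vertices can die. Jordan centrality is treated in [4, 19], and five classical measures are compared for uniform attachment in [9].

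Eigenvector centrality [8] is not covered by these works. Its analysis in sparse random graphs usually starts from the fact that the largest eigenvalue is asymptotic to the square root of the largest degree, so that a single star is the relevant structure. This holds for sufficiently sparse Erdős–Rényi graphs [20], uniform random trees [1], and linear preferential attachment [6, 13]. For sublinear attachment, to our knowledge, neither the persistence question nor the leading constant of the largest eigenvalue was known.

**Definition 1.1 (Preferential attachment tree).** Let $f:\mathbb N_0\to(0,\infty)$, and let $T_1$ consist of a root labelled $1$. To obtain $T_{n+1}$, attach vertex $n+1$ to a vertex $v$ of $T_n$, chosen with probability proportional to $f(\text{number of children of }v)$.

Let $\psi_n$ be the positive eigenvector of the adjacency matrix of $T_n$, with largest entry $1$. Let $I_n$ be the smallest label at which this maximum is attained.

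**Definition 1.2 (Persistence).** Eigenvector centrality is *$K$-persistent* if, almost surely, the ordered list of the $K$ vertices with the largest values of $\psi_n$ is eventually constant.

**Our contribution.** We give a necessary and sufficient condition for $K$-persistence, valid for all $K$ and for all unbounded, non-decreasing, regularly varying $f$ of index below one. The condition agrees with the one for degrees, also in the boundary case of index $1/2$. It does not follow from the result for degrees, because we show that the star approximation is wrong by a constant factor throughout this class. The limiting rankings also differ. Degree centrality finds the root in the persistent regime [5], and eigenvector centrality does not.

**Structure of the paper.** Section 2 states the results. Section 3 introduces the embedding, Section 4 gives heuristics, and Section 5 collects tools, which are proved in Appendix A. Section 6 treats the eigenvalues, Section 7 lack of persistence, and Section 8 persistence. Section 9 completes the proofs, and Section 10 lists open problems.

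**Notation.** We write $\Lambda(T)$ for the spectral radius of a forest $T$. The $k$th largest eigenvalue and degree of $T_n$ are $\Lambda_{n,k}$ and $\Delta_{n,k}$. The positive constants $c,C$ may change between lines, and $x\asymp y$ means that $x/y$ is eventually bounded away from $0$ and $\infty$. "With high probability" means with probability tending to one.

## 2. Results

Set $\varphi(k):=\sum_{i<k}1/f(i)$ and extend $\varphi$ to $[0,\infty)$ by linear interpolation. Define
$$\kappa:=\varphi^{-1},\qquad F(y):=f(\lfloor\kappa(y)\rfloor),$$
so that $F$ is the right derivative of $\kappa$. Both functions are set to zero on $(-\infty,0)$. Informally, a vertex of age $t$ has $\kappa(t)$ children.

### 2.1. Assumptions

Throughout the paper we assume that
$$f\text{ is non-decreasing, unbounded, and regularly varying with index }\alpha\in[0,1),\tag{RV}$$
and we put $p:=1/(1-\alpha)$. The two regimes are
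$$\nu:=\sum_{i\ge0}f(i)^{-2}<\infty,\tag{F-V}$$
$$\sum_{i\ge0}f(i)^{-2}=\infty.\tag{D-V}$$
The finite-variance condition (F-V) forces $p\ge2$, and the diverging-variance condition (D-V) forces $p\le2$. The Malthusian parameter $\rho>0$ is the solution of $\widehat\mu(\rho)=1$, where
$$\widehat\mu(\theta):=\sum_{k\ge1}\prod_{i<k}\frac{f(i)}{f(i)+\theta}.$$

### 2.2. Main results

**Finite variance.** Put $\Gamma_n:=\big(\int_1^{\log n}F(y)y^{-2}\,dy\big)^{1/2}$.

**Theorem 2.1 (Persistence).** *Assume (RV) and (F-V). Almost surely there are distinct vertices $v_1,v_2,\dots$ with the following properties.*

1. *For every $K$ and all large $n$,*
$$\psi_n(v_1)>\dots>\psi_n(v_K)>\max_{v\notin\{v_1,\dots,v_K\}}\psi_n(v).$$
2. *The vertex $v_1$ has the largest degree for all large $n$, and $v_2,v_3,\dots$ are its neighbours in $\bigcup_nT_n$.*
3. *We have $\Gamma_n\to\infty$. For each fixed vertex $v$, we have $\psi_n(v)\asymp\Gamma_n^{-\operatorname{dist}(v,v_1)}$, with random constants.*

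**Corollary 2.2 (Failure of root finding).** *Assume (RV) and (F-V). Almost surely, the rank of the root under $\psi_n$ is eventually constant if $\operatorname{dist}(1,v_1)\le1$, and tends to infinity otherwise. The second case has positive probability.*

**Diverging variance.**

**Theorem 2.3 (Lack of persistence).** *Assume (RV) and (D-V). For each fixed label $v$, we have $\psi_n(v)\to0$ in probability. Hence $I_n\to\infty$ in probability, and almost surely $I_n$ changes infinitely often.*

Thus, under (RV) and for every $K\geq1$, **eigenvector centrality is $K$-persistent if and only if $\sum_if(i)^{-2}<\infty$.**

**The spectral edge.** Let $R(x):=1/(1-x)$ for $x<1$, and $R(x):=\infty$ for $x\geq 1$. Let $H$ be the minimal non-negative solution of
$$H(a)=\int_0^aR\big(H(a-s)\big)\,d(s^p),\qquad a\ge0.\tag{2.1}$$
That is, $H$ is the increasing limit of the iterates $H_j$ of (2.1), started from $H_0=0$. Define
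$$a_*:=\sup\{a:H(a)<1\},\qquad\chi(\alpha):=a_*^{-p}.$$

**Theorem 2.4 (Largest eigenvalues).** *Assume (RV), let $1\le k=k(n)=o(n)$, and put $\ell:=\rho^{-1}\log(n/k)$. Then, in probability,*
$$\frac{\Lambda_{n,k}^2}{\kappa(\ell)}\to\chi(\alpha),\qquad\frac{\Delta_{n,k}}{\kappa(\ell)}\to1.$$
*Moreover $1<\chi(\alpha)\le2$, with $\chi(0)=2$ and $\chi(1/2)=4/\pi$.*

### 2.3. Special case: power functions

For $f(i)=(i+1)^\alpha$ with $\alpha\in(0,1)$, we obtain
$$\Lambda_{n,1}^2\sim\chi(\alpha)\Big(\frac{1-\alpha}{\rho}\log n\Big)^{1/(1-\alpha)}\quad\text{in probability}.$$
Persistence holds exactly when $\alpha>1/2$, and then $\Gamma_n\asymp(\log n)^{(2\alpha-1)/(2-2\alpha)}$. For $f(i)=(i+1)^{1/2}\log^\beta(i+2)$ with $\beta\geq0$, persistence holds exactly when $\beta>1/2$.

### 2.4. Related and future work

We take our strategy from Heydenreich and Lodewijks [15], who build on [3]. One passes to continuous time and weighs the head start of an old individual against the cost of tilting the clocks of its many younger competitors. In those papers the score of an individual is its degree. Here the score depends on all of its descendants, so a suitable tilt has to be found from (2.1). The effective birth times in Section 8 come from the theory of persistent hubs [3, 10].

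The leaf-to-root recursion of Section 5 is classical; see [18]. Dey [11] uses such a recursion to prove that a persistent hub exists in a different model, in which the Perron vector itself drives attachment and one star dominates. For eigenvectors under linear attachment, see [21]. Questions left for future work are in Section 10.

## 3. Methodology: embedding in a CMJ branching process

Individuals are finite words $v$ over $\mathbb N$. Each carries independent exponential variables $E_i^v$ with rates $f(i)$, $i\geq0$. Put $S_k^v:=\sum_{i<k}E_i^v$. The root is born at time $0$, and the $k$th child $vk$ of $v$ is born at time $\sigma_{vk}:=\sigma_v+S_k^v$. We omit the index $v$ for the root.

Let $\mathrm{BP}(t)$ be the family tree at time $t$, and let $\mathrm{BP}_v(a)$ be the subtree of $v$ when $v$ has age $a$. The process $\mathrm{BP}_v$ is a copy of $\mathrm{BP}$ and is independent of $\sigma_v$. Write $\Lambda(t):=\Lambda(\mathrm{BP}(t))$ and $\tau_n:=\inf\{t:|\mathrm{BP}(t)|=n\}$.

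We use the standard facts on regular variation from [7]. The functions $\kappa$ and $F$ are regularly varying with indices $p$ and $p-1$, with locally uniform convergence of ratios. In particular, $F(2y)\le CF(y)$. Since $f$ is non-decreasing, $\kappa$ is convex.

For each $\theta>0$ we have $\mathbb Ee^{-\theta S_k}\le e^{-c\varphi(k)}$. Thus $\widehat\mu$ is finite on $(0,\infty)$, the parameter $\rho$ exists, and $\sum_ke^{-\rho S_k}\in L^2$ by Minkowski's inequality. These are the hypotheses of the following standard result.

**Proposition 3.1 ([2, 22, 23]).** *With individuals labelled in order of birth, $(\mathrm{BP}(\tau_n))_{n\geq1}$ has the law of $(T_n)_{n\geq1}$. Almost surely, $e^{-\rho t}|\mathrm{BP}(t)|$ has a limit in $(0,\infty)$, and the proportion of childless individuals tends to a positive constant. Also $\mathbb E|\mathrm{BP}(t)|\le Ce^{\rho t}$.*

In particular, $\tau_n-\rho^{-1}\log n$ converges almost surely. Summing over generations gives
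$$\sum_v\mathbb Ee^{-2\rho\sigma_v}=\sum_{j\ge0}\widehat\mu(2\rho)^j<\infty.\tag{3.1}$$
Finally, $\mathbb Ee^{-\theta(E_i-1/f(i))}\le e^{\theta^2/(2f(i)^2)}$ for $\theta\ge0$. Doob's inequality, optimised over $\theta$, therefore gives
$$\mathbb P\big(S_k\le\varphi(k)-x\text{ for some }k\le\kappa(t)\big)\le\exp\Big(-\frac{x^2}{2\int_0^tdy/F(y)}\Big).\tag{3.2}$$
This also holds for $t=\infty$, where the integral equals $\sum_if(i)^{-2}$.

## 4. Heuristic explanation of the main results

This section is not used in the proofs.

**Why stars do not suffice.** For a trial eigenvalue $\lambda$, give each vertex the score $h_v=\sum_w(\lambda-h_w)^{-1}$, summed over its children. The spectral radius is the level at which a score first reaches $\lambda$. In a star each child contributes $1/\lambda$. In our tree, a positive fraction of the children of an old vertex have degrees comparable to its own, so they contribute more. Measuring scores in units of $\lambda$ and time in units of $\varphi(\lambda^2)$ leads to (2.1).

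**Diverging variance.** At the critical age, a child born at rescaled time $s$ contributes $q(s)/\lambda$, where $q(s):=R(H(a_*-s))$. Tilting the birth rate by a factor $1+u(s)/\lambda$ costs about $\int u^2\,d(s^p)$ and gains $\int uq\,d(s^p)$. For $p\le2$, the function $q$ is not square integrable, so a bounded cost buys an arbitrarily large gain. Under (D-V), a bounded cost also cancels any fixed delay in birth. No fixed vertex can then stay ahead of all its competitors.

**Finite variance.** Now every individual has a limiting effective birth time. A head start of one time unit is worth order $\Gamma_n$ in the score, and the noise from the descendants is of smaller order. The earliest individual therefore wins.

## 5. Preliminaries: pivots and the limiting profile

For a finite rooted tree and $\lambda>0$, define, starting from the leaves,
$$h_v:=\sum_{w\text{ child of }v}g_w,\qquad g_v:=\begin{cases}1/(\lambda-h_v)&\text{if }h_v<\lambda,\\ \infty&\text{otherwise.}\end{cases}$$
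The numbers $\lambda-h_v$ are the pivots in Gaussian elimination. Both $g_v$ and $h_v$ are non-increasing in $\lambda$ and non-decreasing as the tree grows. We write $g_v(a;\lambda)$ and $h_v(a;\lambda)$ for their values at the root of $\mathrm{BP}_v(a)$, set them to zero for $a<0$, and often suppress $\lambda$.

**Lemma 5.1 (Pivots).** *Let $T$ be a finite rooted tree.*

*(a) We have $\Lambda(T)<\lambda$ if and only if $g$ is finite at the root.*

*(b) Let $\lambda=\Lambda(T)>0$ and let $\psi$ be the Perron vector. Write $v^-$ for the parent of $v$, with $\psi(v^-):=0$ at the root. Then $\psi(w)=g_w\psi(w^-)$ for non-root $w$, and $h_v=\lambda-\psi(v^-)/\psi(v)$ for all $v$.*

*(c) If $h_v>\lambda$ for some $v$, then $\Lambda(T)>\lambda$.*

*(d) If every vertex has at most $K$ children, then $\Lambda(T)\le2\sqrt K$.*

**Lemma 5.2 (The profile).** *The function $H$ is non-decreasing, $H(a)\to1$ as $a\uparrow a_*$, and $H(a)=\infty$ for $a>a_*$. The assertions about the values of $\chi$ in Theorem 2.4 hold. If $p\le2$, then $q(s):=R(H(a_*-s))$ satisfies*
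$$\int_0^{a_*}q(s)^2\,d(s^p)=\infty.$$

**Lemma 5.3 (Cost of tilting).** *If $\mathbb P'$ has density $Z$ with respect to $\mathbb P$, then $\mathbb P(\mathcal E)\ge\mathbb P'(\mathcal E)^2/\mathbb EZ^2$ for every event $\mathcal E$. Furthermore:*

*(a) If the intensity of an independently marked Poisson process is changed from $1$ to $1+w$, with $w\ge0$ bounded and compactly supported, then $\mathbb EZ^2=\exp(\int w^2)$.*

*(b) If finitely many independent exponential variables are multiplied by $1-\beta_i$, with $\beta_i\in[0,1)$, then $\mathbb EZ^2=\prod_i(1-\beta_i^2)^{-1}$.*

We also use two inequalities for a finite sum $X$ of independent $[0,1]$-valued variables. Bernstein's inequality states that
$$\mathbb P(|X-\mathbb EX|\ge y)\le2\exp\Big(-\frac{y^2}{2\operatorname{Var}X+2y/3}\Big).\tag{5.1}$$
Feige [12] proved that a sum of independent non-negative variables, each of mean at most one, is less than its mean plus one with probability at least $1/13$. Applied to one minus each summand, this gives
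$$\mathbb P(X\ge\mathbb EX-1)\ge1/13.\tag{5.2}$$

## 6. The spectral edge

Put $t_\lambda:=\varphi(\lambda^2)$, so that $\kappa(st_\lambda)\sim s^p\lambda^2$ as $\lambda\to\infty$.

**Proposition 6.1 (Lower bound).** *Fix $a>0$ and let $\lambda\to\infty$. With high probability, $h(at_\lambda)\ge y\lambda$ for any fixed $y<H(a)$, and $\lambda g(at_\lambda)\ge y$ for any fixed $y<R(H(a))$. If $a>a_*$, then $\Lambda(at_\lambda)>\lambda$ with high probability.*

*Proof.* We prove the first two claims with $H_j$ in place of $H$, by induction on $j$. For each $j$ the claim for $h$ implies the claim for $g$, and the case $j=0$ is trivial.

Take $0=s_0<\dots<s_m<a$. Since $S_k/\varphi(k)\to1$ in probability, the root has $(s_i^p-s_{i-1}^p+o(1))\lambda^2$ children born in $(s_{i-1}t_\lambda,s_it_\lambda]$. At time $at_\lambda$, these children have age at least $(a-s_i)t_\lambda$. Their subtree processes are independent of their birth times.

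Let $y_i<R(H_j(a-s_i))$. By the induction hypothesis and Markov's inequality, all but a vanishing fraction of these children have $g\ge y_i/\lambda$. Thus, with high probability,
$$h(at_\lambda)/\lambda\ge\sum_iy_i(s_i^p-s_{i-1}^p)-o(1).$$
The integrand defining $H_{j+1}(a)$ is monotone, so the supremum of these sums is $H_{j+1}(a)$. This completes the induction. The last claim follows from Lemmas 5.1(c) and 5.2. ∎

Fix $\delta\in(0,1/4)$. Call $v$ *$\ell$-fast* if $S_j^v\le\varphi(j)-\delta^2\ell$ for some $j\le\kappa(3\ell)$. Since $F\to\infty$, inequality (3.2) gives
$$\ell^{-1}\log\mathbb P(v\text{ is }\ell\text{-fast})\to-\infty\qquad\text{as }\ell\to\infty.\tag{6.1}$$

**Proposition 6.2 (Upper bound).** *Fix $a\in(0,a_*)$ and let $\ell$ be large. At any time, consider the individuals of age at most $(1+2\delta)\ell$ that are not $\ell$-fast. Each has at most $\kappa((1+3\delta)\ell)$ children. The forest they induce has spectral radius at most $\lambda+2\sqrt{\kappa(\delta\ell)}$, where*
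$$\lambda^2:=(1+\delta)\Big(\frac{1+2\delta}{(1-\delta)a}\Big)^p\kappa(\ell).$$

*Proof.* The bound on the number of children follows from the definition of $\ell$-fast.

Remove the edges from each individual to its children of index at most $\kappa(\delta\ell)$. By Lemma 5.1(d), these edges form a forest of spectral radius at most $2\sqrt{\kappa(\delta\ell)}$. It remains to bound the spectral radius of the rest by $\lambda$.

A retained child of index $j$ has $\varphi(j)>\delta\ell$, and hence $S_j^v>(1-\delta)\varphi(j)$. Put $t_*:=(1+2\delta)\ell/a$. By uniform convergence, for every $s\le at_*$, an individual has at most $\lambda^2(s/t_*)^p$ retained children born by its age $s$.

We claim that, in the remaining forest, an individual of age $xt_*$ has $h_v\le\lambda H(x)$. Suppose this holds for its children, and let them be born at its ages $s_wt_*$. As $s\mapsto R(H(x-s))$ is non-increasing,
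$$h_v\le\frac1\lambda\sum_wR(H(x-s_w))\le\lambda\int_0^xR(H(x-s))\,d(s^p)=\lambda H(x).$$
The claim follows by induction from the leaves. Since $H(x)\le H(a)<1$, Lemma 5.1(a) finishes the proof. ∎

## 7. Lack of persistence when the variance diverges

Fix $B\ge1$ and define the truncated score
$$\bar h_v(a;\lambda):=\sum_{k\ge1}\min\{B,\,g_{vk}(a-S_k^v;\lambda)\}.$$
It is non-decreasing in $a$ and non-increasing in $\lambda$. The next result says that if the root has a fair chance of almost reaching a level, then that level was exceeded much earlier.

**Proposition 7.1.** *Assume (D-V). Let $t\to\infty$ along a sequence, and let $\lambda=\lambda(t)$ be deterministic with $\lambda^2\sim\chi(\alpha)\kappa(t)$. Suppose that*
$$\liminf\mathbb P\big(\bar h(t;\lambda)\ge\lambda-B\big)\ge\delta>0.$$
*Then $\mathbb P(\Lambda(t-A)>\lambda)\to1$ for every fixed $A$.*

*Proof.* **Step 1: raising the score.** We show that, for every $N>0$,
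$$\liminf\mathbb P\big(\bar h(t)\ge\lambda+N\big)\ge\delta_1:=\delta^2/e.\tag{7.1}$$

Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)$, with counting function $\Pi(\cdot)$. Mark its points with independent copies of $\mathrm{BP}$. Let the point $y$ become a child of the root, born at time
$$\int_0^y\frac{dz}{f(\Pi(z))},$$
with its mark as its subtree process. This constructs $\mathrm{BP}$.

By Lemma 5.2, there is a step function $u\ge0$, compactly supported in $(0,a_*)$, such that
$$\int u^2\,d(s^p)\le1,\qquad\int uq\,d(s^p)>N+B.$$
Add to $\Pi$ an independent marked Poisson process with intensity $w(y):=\lambda^{-1}u((y/\lambda^2)^{1/p})$. Then $\int w(y)^2\,dy\le1$. As $f$ is non-decreasing, every original child is now born no later than before. Its contribution to $\bar h(t)$ therefore does not decrease.

Consider the added points in $(\lambda^2s_1^p,\lambda^2s_2^p]$. Their number is Poisson with mean $\lambda\int_{s_1}^{s_2}u\,d(s^p)$. They are born by time $S_{\Pi(\lambda^2s_2^p)+1}$, computed in the original process, and this time is $(s_2+o(1))t_\lambda$ in probability. Also $t\sim a_*t_\lambda$. By Proposition 6.1 and Markov's inequality, for any $s_3\in(s_2,a_*)$ all but a vanishing fraction of these children contribute at least $(q(s_3)-o(1))/\lambda$.

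Summing over a fine partition, we find that the added children contribute more than $N+B$ with high probability. Under the tilted law, the event in (7.1) thus has probability at least $\delta-o(1)$. Lemma 5.3(a) gives (7.1).

**Step 2: cancelling a delay.** We show that, for every $L>0$,
$$\liminf\mathbb P\big(\Lambda(t-L)>\lambda\big)\ge\delta_2:=(\delta_1/2)^2e^{-2}.\tag{7.2}$$

For $K\in\mathbb N$, put $\nu_K:=\sum_{i<K}f(i)^{-2}$ and $\beta_i:=\nu_K^{-1/2}/f(i)$ for $i<K$. Then $\sum_i\beta_i^2=1$. The sum $\sum_i\beta_iE_i$ has mean $\sqrt{\nu_K}$ and variance at most $f(0)^{-2}$. By (D-V), we can fix $K$ so that all $\beta_i^2\le1/2$ and
$$\mathbb P\Big(\sum_{i<K}\beta_iE_i\ge L\Big)\ge1-\delta_1/2.$$

Replace the clocks $E_i$ of the root by $(1-\beta_i)E_i$ for $i<K$. On the last event, every child of index at least $K$ is born at least $L$ earlier. Hence the new value of $\bar h(t-L)$ is at least the old value of $\bar h(t)$ minus $BK$.

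Apply (7.1) with $N=BK+1$. Under the tilted law, $\bar h(t-L)>\lambda$ has probability at least $\delta_1/2-o(1)$. Since $\prod_i(1-\beta_i^2)^{-1}\le e^2$, Lemmas 5.3(b) and 5.1(c) give (7.2).

**Step 3: many competitors.** The subtree processes of the first $m$ children of the root are independent. On the event $S_m\le L-A$, each has age at least $t-L$ at time $t-A$. Therefore
$$\limsup\mathbb P(\Lambda(t-A)\le\lambda)\le\mathbb P(S_m>L-A)+(1-\delta_2)^m.$$
The constant $\delta_2$ does not depend on $L$. Let $L\to\infty$ and then $m\to\infty$. ∎

## 8. Persistence when the variance converges

Throughout this section we assume (F-V).

### 8.1. Effective birth times

The martingale $S_k^v-\varphi(k)$ is bounded in $L^2$, so almost surely the limit
$$\xi_v:=\lim_{k\to\infty}(\sigma_{vk}-\varphi(k))$$
exists for all $v$. These limits are almost surely distinct. Indeed, if $v\neq u$ is not an ancestor of $u$, then $E_0^v$ has a density and is independent of $(\xi_u,\xi_v-E_0^v)$.

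By (3.1), (3.2) and the Borel–Cantelli lemma, almost surely all but finitely many $v$ satisfy
$$\sigma_{vk}\ge\varphi(k)+\sigma_v/2\qquad\text{for all }k\ge1.\tag{8.1}$$
So only finitely many $\xi_v$ lie below any given level. Let $o$ be the individual with the smallest $\xi_v$.

It follows that there are random $\eta>0$ and $K$ with $\sigma_{vk}\ge\sigma_{ok}+\eta$ for all $v\ne o$ and $k>K$. The times between successive births of $o$ tend to zero, since $\sum_i(E_i^o)^2<\infty$. Thus $o$ eventually has strictly the largest degree.

### 8.2. The value of a head start

For $\lambda\ge1$, define a capped recursion by
$$\hat h_v:=\sum_{w\text{ child of }v}\hat g_w,\qquad\hat g_v:=\frac1{\max\{1,\lambda-\hat h_v\}}.$$
These quantities are continuous in $\lambda$ and have the same monotonicity as $g$ and $h$. By induction, $1/\lambda\le\hat g_v\le1$ and $\hat h_v\le h_v$. If $\hat h\le\lambda-1$ throughout the subtree of $v$, then the capped and uncapped recursions agree on that subtree.

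As before, $\hat g_v(a)$ denotes the value at age $a$, and is zero for $a<0$. Set
$$G(a):=\mathbb E\hat g(a),\qquad X_v(a):=\sum_{k\ge1}\hat g_{vk}(a-\varphi(k)),\qquad M(a):=\int_{[0,a]}\kappa(a-r)\,dG(r).$$
Thus $X_v(a)$ is the capped score that $v$ would have if its children were born exactly on schedule. It is a sum of independent $[0,1]$-valued variables, and it is independent of $\sigma_v$ and $(S_k^v)_k$.

Since $\mathbb EX(a)=\int\lfloor\kappa(a-r)\rfloor\,dG(r)$, we have
$$M(a)-1\le\mathbb EX(a)\le M(a).$$
The function $M$ is convex, with right derivative
$$M'(a)=\int_{[0,a]}G(a-y)\,dF(y).$$
It is continuous and non-increasing in $\lambda$, and $\kappa(a)/\lambda\le M(a)\le\kappa(a)$.

The equation $M(b;\lambda)=\lambda$ therefore defines an increasing bijection between $\lambda\ge1$ and $b\ge\varphi(1)$. We write it as $b(\lambda)$, with inverse $\lambda(b)$, and note that $\kappa(b)\le\lambda^2$. For such a pair, put
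$$D(x):=\lambda-M(b-x),\qquad\Theta(x):=\int_x^{2b}\frac{F(y)}{y^2}\,dy,\qquad\Gamma:=\sqrt{\Theta(1)}.$$
The function $D$ is concave and non-decreasing, with $D(0)=0$ and $D(b)=\lambda$.

As $F$ is non-decreasing and $\int_0^\infty dy/F=\nu<\infty$, we have $F(y)/y\to\infty$. Hence $\Theta(b)\to\infty$. By the Cauchy–Schwarz inequality, $(\tfrac12\log b)^2\le\Gamma^2\int_{\sqrt b}^\infty dy/F$, so
$$\Gamma/\log b\to\infty.\tag{8.2}$$

**Proposition 8.1 (Slope and variance).** *For all large $b$, with $\lambda=\lambda(b)$:*

*(a) $D(x)\ge cx\sqrt{\Theta(x)}$ for $1\le x\le b$.*

*(b) $\sum_{k\geq1}\mathbb E[\hat g(b+1-\varphi(k))^2]\le C\log b$.*

*(c) $M'(b+1)\le C\Gamma$. For each fixed $x$, we have $M'(b-x)\ge c\Gamma$ once $b$ is large enough.*

*Proof.* **(a)** By Kolmogorov's inequality, there is $C_0$ such that, with probability at least $1/2$, we have $S_k\le\varphi(k)+C_0$ for all $k$. On this event $\hat h(a)\ge X(a-C_0)$. Using independence, (5.2) and the concavity of $D$, we get
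$$G(b-y)\ge\frac1{26\,(2+D(y+C_0))}\ge\frac c{1+D(y)},\qquad1\le y\le b.$$

Let $1\le x\le b/2$. Concavity also gives $1+D(x+y)\le(1+D(x))(x+y)/x$. Hence
$$M'(b-x)\ge\frac{cx}{1+D(x)}\int_{[0,b-x]}\frac{dF(y)}{x+y}.$$
Integrating by parts, the last integral equals
$$\frac{F(b-x)}b+\int_0^{b-x}\frac{F(y)}{(x+y)^2}\,dy.$$
This is at least $c\Theta(x)$, because $F(2b)\le CF(b/2)$. By convexity of $M$, we conclude that
$$\frac{D(x)}x\ge M'(b-x)\ge\frac{cx\,\Theta(x)}{1+D(x)}.\tag{8.3}$$
Since $\Theta(x)\ge\Theta(b)\to\infty$, this proves (a) for $x\le b/2$. For $x>b/2$, use $D(x)\ge D(b/2)$.

**(b)** Let $V:=\sum_k\mathbb E[\hat g(b-\varphi(k))^2]$, and let $V^+\ge V$ be the sum in (b). Then $\operatorname{Var}X(a)\le V\le\lambda$ for all $a\le b$.

Let $1\le x\le b$. By (3.2), outside an event of probability at most $e^{-cx^2}$, we have $\hat h(b-x)\le X(b-x/2)$. The mean of the right-hand side is at most $\lambda-D(x/2)\le\lambda-D(x)/2$. If it exceeds its mean by at most $D(x)/4$, then $\hat g(b-x)\le4/D(x)$. So (5.1) gives, for $j=1,2$,
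$$\mathbb E[\hat g(b-x)^j]\le CD(x)^{-j}+e^{-cx^2}+2e^{-cD(x)^2/V}.\tag{8.4}$$
Here a term $2e^{-cD(x)}$ has been absorbed into the first one.

By monotonicity and the bound $F(x+1)\le CF(x)$,
$$V^+\le C+C\int_1^b\mathbb E[\hat g(b-x)^2]\,F(x)\,dx.$$
We insert (8.4). The second term contributes $O(1)$. By (a), the first contributes at most
$$C\int_1^b\frac{F(x)}{x^2\Theta(x)}\,dx=C\log\frac{\Theta(1)}{\Theta(b)}\le C\log b.$$

For the third term, fix $L\geq1$ and put $\delta:=e^{-2L}$. We claim that, for large $b$,
$$x^2\Theta(x)\ge L\kappa(x)\qquad\text{for }1\le x\le\delta b.$$
For bounded $x$, this holds because $\Theta(x)\to\infty$. For large $x$, regular variation and $p\ge2$ give $F(xu)\ge uF(x)/2$ for $u\in[1,1/\delta]$. Then
$$x^2\Theta(x)\ge x\int_1^{1/\delta}\frac{F(xu)}{u^2}\,du\ge LxF(x)\ge L\kappa(x),$$
which proves the claim.

For $x\ge\delta b$, concavity gives $D(x)\ge\delta\lambda$. Using (a), the claim, $V\le\lambda$ and $\kappa(b)\le\lambda^2$, we obtain
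$$\int_1^be^{-cD(x)^2/V}\,d\kappa(x)\le\frac{CV}L+\lambda^2e^{-c\delta^2\lambda},$$
where $C$ does not depend on $L$. For a sufficiently large fixed $L$, it follows that $V^+\le C\log b+V/2$. This proves (b).

**(c)** By (a), (b) and (8.2), we have $D(x)\ge D(1)\ge V$ for $x\ge1$ and large $b$. Thus (8.4) with $j=1$ yields
$$G(b-x)\le\frac C{x\sqrt{\Theta(x)}}+e^{-cx^2}.$$
Split the integral for $M'(b+1)$ into $[0,3]$ and the intervals $(2^j+1,2^{j+1}+1]$ with $j\geq1$. The $j$th interval contributes at most
$$G(b-2^j)F(2^{j+2})\le C\int_{2^{j-1}}^{2^j}G(b-x)\frac{F(x)}x\,dx,$$
and contributes nothing if $2^j\geq b$. Therefore
$$M'(b+1)\le C+C\int_1^b\frac{F(x)}{x^2\sqrt{\Theta(x)}}\,dx\le C\Gamma.$$
In particular, $D(x)\le C\Gamma x$. For fixed $x\ge1$ we have $\Theta(x)\sim\Gamma^2$, so (8.3) gives $M'(b-x)\ge c\Gamma$. Smaller $x$ follow by convexity. ∎

The eigenvalue is random, so we need concentration that is uniform in $\lambda$.

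**Lemma 8.2.** *There is a constant $C_1$ with the following property. For each $\varepsilon>0$, almost surely, for all large $a\in\varepsilon\mathbb N$ and all individuals $v$,*
$$Z_v(a):=\sup_{\lambda\ge\lambda(a-1)}|X_v(a;\lambda)-M(a;\lambda)|\le C_1\log a+2\rho\sigma_v.$$

*Proof.* For $\lambda\ge\lambda(a-1)$, monotonicity and Proposition 8.1(b) give $\operatorname{Var}X_v(a;\lambda)\le C\log a$.

The mean of $X_v(a;\lambda)$ is continuous and non-increasing in $\lambda$, and is at most $\kappa(a)$. Choose at most $\kappa(a)+2$ points in $[\lambda(a-1),\infty]$, including both endpoints, such that the mean changes by at most one between consecutive points. Here $X_v(a;\infty):=0$. Since $X_v$ is also monotone in $\lambda$, the quantity $Z_v(a)$ exceeds the largest deviation from the mean at these points by at most $2$.

The bound (5.1) is at most $2e^{-y}$ when $y\ge6\operatorname{Var}X$. As $\kappa$ grows polynomially, a large $C_1$ gives
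$$\mathbb P\big(Z_v(a)>C_1\log a+2\rho\sigma_v\mid\sigma_v\big)\le a^{-2}e^{-2\rho\sigma_v}.$$
Sum over $v$ and $a$, and use (3.1) and the Borel–Cantelli lemma. ∎

### 8.3. The Perron vector

**Proposition 8.3.** *Almost surely, $b(\Lambda(t))=t-\xi_o+o(1)$. Evaluate $D$, $\Gamma$ and the capped scores in $\mathrm{BP}(t)$ at $\lambda=\Lambda(t)$, and put $u_v:=\lambda-\hat h_v$. Almost surely, as $t\to\infty$:*

*(a) For each fixed $v$, we have $u_v=D(\xi_v-\xi_o)+o(\Gamma)$.*

*(b) For each $z\ge1$, we have $u_v\ge(1-o(1))D(z)$, uniformly over $v\in\mathrm{BP}(t)$ outside a finite set that does not depend on $t$.*

*(c) For large $t$ and every $v\ne o$, the Perron vector $\psi$ of $\mathrm{BP}(t)$ satisfies*
$$\Big|\frac{\psi(\pi(v))}{\psi(v)}-u_v\Big|\le1,$$
*where $\pi(v)$ is the neighbour of $v$ on the path to $o$.*

*Proof.* We first derive two estimates that hold uniformly over all $\lambda$ for which $b=b(\lambda)$ satisfies $|b-(t-\xi_o)|\le1/2$.

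Fix $v$ and a rational $\varepsilon\in(0,1/10)$. There is $K$ such that $|\sigma_{vk}-\varphi(k)-\xi_v|\le\varepsilon$ for $k>K$. In $\mathrm{BP}(t)$, therefore,
$$X_v(t-\xi_v-\varepsilon)-K\le\hat h_v\le X_v(t-\xi_v+\varepsilon)+K.$$
Round the two arguments outwards to $\varepsilon\mathbb N$. They remain below $b+1$, so Lemma 8.2 applies. Using $M'(b+1)\le C\Gamma$ and (8.2), and letting $\varepsilon\downarrow0$, we get
$$\hat h_v=M(t-\xi_v)+o(\Gamma).\tag{8.5}$$

Next fix $z\ge1$. By (8.1), all but finitely many $v$ satisfy
$$\sigma_{vk}\ge\varphi(k)+\xi_o+z+2+\sigma_v/4\qquad\text{for all }k\ge1.$$
For such $v\in\mathrm{BP}(t)$ we have $\hat h_v\le X_v(a)$, where $a:=\lfloor b-z-\sigma_v/4\rfloor$, and $a\geq t/2$ for large $t$. By Lemma 8.2,
$$\lambda-\hat h_v\ge D(z+\sigma_v/4)-C\log t-2\rho\sigma_v\ge(1-o(1))D(z).\tag{8.6}$$
The last step is uniform in $v$. Indeed, by Proposition 8.1(a), the quantity $D(z+\sigma_v/4)$ is at least $c\Gamma$ and also at least $c\sigma_v\sqrt{\Theta(b)}$.

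Now let $\lambda_\pm:=\lambda(t-\xi_o\pm\varepsilon)$, and let $t$ be large. At $\lambda_-$, equation (8.5) and Proposition 8.1(c) give $\hat h_o>\lambda_-$. Hence $\Lambda(t)>\lambda_-$ by Lemma 5.1(c). At $\lambda_+$, the same two results and (8.6) give $\hat h_v\le\lambda_+-1$ for every $v$. The two recursions then agree, so $\Lambda(t)<\lambda_+$ by Lemma 5.1(a).

This proves that $b(\Lambda(t))=t-\xi_o+o(1)$. We may thus use (8.5) and (8.6) at $\lambda=\Lambda(t)$, which yields (a) and (b). Together with Proposition 8.1(c), they imply
$$\liminf_{t\to\infty}\ \min_{v\ne o}u_v/\Gamma>0.\tag{8.7}$$

It remains to prove (c). If $v\neq o$ is not an ancestor of $o$, then (8.7) shows that the two recursions agree on its subtree. Lemma 5.1(b) then gives $\psi(\pi(v))/\psi(v)=u_v$.

If $v$ is an ancestor of $o$, the previous case applies to each of its children other than $\pi(v)$. The eigenvalue equation at $v$ becomes
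$$\frac{\psi(\pi(v))}{\psi(v)}=u_v+\hat g_{\pi(v)}-\frac{\psi(v^-)}{\psi(v)}.$$
The last ratio is zero at the root. By induction down the path to $o$, using (8.7), it always lies in $[0,1]$. Since $\hat g\in[0,1]$, part (c) follows. ∎

## 9. Proofs of the main results

We realise $T_n$ as $\mathrm{BP}(\tau_n)$ and put $t_n:=\rho^{-1}\log n$.

*Proof of Theorem 2.4.* The assertions about $\chi$ are in Lemma 5.2. Fix $\delta\in(0,1/4)$. Since $\ell\to\infty$, with high probability $|\tau_n-t_n|\le\delta\ell$. Note that $k=e^{\rho(t_n-\ell)}$.

For the upper bounds, delete from $\mathrm{BP}(t_n+\delta\ell)$ all $\ell$-fast individuals and all those born before time $t_n-(1+\delta)\ell$. Being $\ell$-fast is independent of the birth time. By Proposition 3.1 and (6.1), the expected number of deleted individuals is at most
$$Cke^{-\rho\delta\ell}+Cke^{\rho(1+\delta)\ell}\,\mathbb P(v\text{ is }\ell\text{-fast})=o(k).$$
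So, with high probability, fewer than $k$ are deleted. By Cauchy interlacing, Proposition 6.2 then bounds $\Lambda_{n,k}$. It also gives $\Delta_{n,k}\le\kappa((1+3\delta)\ell)+1$. Let $\delta\downarrow0$ and $a\uparrow a_*$.

For the lower bounds, consider the childless individuals at time $t_n-(1-\delta)\ell$. By Proposition 3.1, their number divided by $k$ tends to infinity in probability. By the memoryless property, they start independent copies of $\mathrm{BP}$. Run these copies for time $(1-2\delta)\ell$. With high probability they form an induced subforest of $T_n$.

By Proposition 6.1, each copy has, with high probability, squared spectral radius at least $(1-\delta)\chi(\alpha)\kappa((1-2\delta)\ell)$. With high probability its root also has at least $\kappa((1-3\delta)\ell)$ children. Hence at least $k$ copies have both properties, with high probability. Apply interlacing and let $\delta\downarrow0$. ∎

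Taking $k=1$, and using monotonicity and $\tau_n\sim t_n$, we also obtain
$$\Lambda(t)^2/\kappa(t)\to\chi(\alpha)\quad\text{in probability}.\tag{9.1}$$

*Proof of Theorem 2.3.* The individual with a given label belongs to a finite deterministic set of words. It therefore suffices to consider a fixed word $v$.

Suppose that, for some $B\ge1$ and $\delta\in(0,1/3)$, the event
$$\mathcal E_n:=\{v\in\mathrm{BP}(\tau_n),\ \psi_n(v)\ge1/B\}$$
has probability at least $3\delta$ along a subsequence. On $\mathcal E_n$, Lemma 5.1(b) shows that, at level $\Lambda(\tau_n)$, every child of $v$ has $g\le B$ and $h_v\ge\Lambda(\tau_n)-B$. The truncated score of $v$ then equals $h_v$.

Choose $A$ such that, with $t:=t_n+A/2$, we have $\mathbb P(\tau_n\notin[t-A,t])\le\delta$ for large $n$. Let $\lambda$ be a $\delta$-quantile of $\Lambda(t-A)$, so that
$$\mathbb P(\Lambda(t-A)<\lambda)\le\delta\le\mathbb P(\Lambda(t-A)\le\lambda).\tag{9.2}$$
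By (9.1), $\lambda^2\sim\chi(\alpha)\kappa(t)$.

With probability at least $\delta$, the event $\mathcal E_n$ occurs, $\tau_n\le t$, and $\Lambda(\tau_n)\ge\lambda$. Monotonicity then gives $\bar h_v(t;\lambda)\ge\lambda-B$. Since $\bar h_v(t;\lambda)$ has the law of $\bar h(t;\lambda)$, Proposition 7.1 yields $\mathbb P(\Lambda(t-A)>\lambda)\to1$. This contradicts (9.2).

Thus $\psi_n(v)\to0$ for every fixed label, and $I_n\to\infty$ in probability. Almost sure divergence along a subsequence gives the last assertion. ∎

*Proof of Theorem 2.1.* Let $v_1:=o$, and list its neighbours as $v_2,v_3,\dots$ in increasing order of $\xi$. Part 2 was shown in Section 8.1. Apply Proposition 8.3 at $t=\tau_n$. Since $b\sim\rho^{-1}\log n$ and $F(2y)\le CF(y)$, we have $\Gamma\asymp\Gamma_n$, and this diverges by (8.2).

By Proposition 8.3(c) and (8.7), the Perron vector decreases by a factor of order at least $\Gamma$ along every edge leading away from $o$. Hence $\psi_n(o)=1$, and all entries at distance two or more from $o$ are uniformly $O(\Gamma^{-2})$. For fixed $v\ne o$, Propositions 8.3(a) and 8.1(c) give $u_v\asymp\Gamma$. Multiplying along the path from $v$ to $o$ proves part 3.

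Each neighbour $w$ of $o$ satisfies $|1/\psi_n(w)-u_w|\le1$. For fixed $0\le y<y'$ and large $n$, Proposition 8.1(c) gives
$$D(y')-D(y)\ge c(y'-y)\Gamma.$$
By Proposition 8.3(a), any two fixed neighbours are therefore eventually ranked in increasing order of $\xi$. By Proposition 8.3(b), with $z=\xi_{v_K}-\xi_o+1$, all neighbours outside a fixed finite set are eventually ranked below $v_K$. Finally, $\psi_n(v_K)$ is of order at least $\Gamma^{-1}$, so it exceeds every entry at distance two or more. This proves part 1. ∎

*Proof of Corollary 2.2.* The dichotomy follows from parts 1 and 2 of Theorem 2.1.

Let $w=11$ be the first child of the first child of the root, and put $\eta:=\xi_w-\sigma_w$. This variable depends only on the clocks of $w$. It is therefore independent of $\sigma_w$ and of the effective birth times of the root and its children, whose minimum is finite.

The support of $\eta$ is unbounded below. Indeed, $\sum_i1/f(i)=\infty$, and any finite number of clocks can be arbitrarily small. So, with positive probability, $\xi_w$ lies below that minimum. On this event, $o$ is at distance at least two from the root. ∎

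## 10. Discussion and open problems

Under (RV), degree centrality and eigenvector centrality are persistent for the same attachment functions, and then they have the same leader. They select the remaining top vertices differently, since the eigenvector ranking is confined to the leader's neighbours. Our results do not cover bounded, irregular or index-one attachment functions.

**Open Problem 10.1.** Under (D-V), determine the growth rate of $I_n$ and the rank of the root.

**Open Problem 10.2.** Can regular variation be dropped when $f$ is non-decreasing and $f(i)=O(i)$?

**Open Problem 10.3.** Does the criterion remain valid when each new vertex creates several edges? The recursion of Section 5 is then no longer exact.

## Appendix A. Proofs of preliminary results

*Proof of Lemma 5.1.* Let $A$ be the adjacency matrix. Eliminating vertices from the leaves upwards in $\lambda I-A$ gives the pivots $\lambda-h_v$. The matrix is positive definite exactly when all pivots are positive, which proves (a).

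Proper subtrees have strictly smaller spectral radius. So at $\lambda=\Lambda(T)$, every non-root $g_w$ is finite. Induction from the leaves in the eigenvalue equation gives (b).

If $\lambda\ge\Lambda(T)>0$, then (b) and monotonicity give $h_v(\lambda)\le h_v(\Lambda(T))\le\Lambda(T)\le\lambda$. This proves (c), the one-vertex case being trivial. For (d), take $\lambda=2\sqrt K$. By induction $g_v\le K^{-1/2}$ for all $v$, and (a) applies. ∎

*Proof of Lemma 5.2.* The iterates $H_j(a)$ are non-decreasing in $j$ and in $a$, and their limit solves (2.1) by monotone convergence. If $a>a_*$, the integrand in (2.1) is infinite on an interval, so $H(a)=\infty$.

**The constant.** Since $(a-s)^p\le a^p-s^p$, induction gives $H_j(a)\le1-\sqrt{1-2a^p}$ for $a^p<1/2$. Thus $\chi\le2$. Since $R(x)\ge1+x$, we have $H(a)\ge a^p+ca^{2p}$. Thus $a_*<1$ and $\chi>1$.

**The limit at $a_*$.** Suppose that $H(a_*-)=1-2\eta$ with $\eta>0$. Then $R(H)$ is bounded on $[0,a_*)$. As $\varepsilon\downarrow0$,
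$$\frac{\varepsilon^p}\eta+\int_0^{a_*}p\,(a_*+\varepsilon-x)^{p-1}R(H(x))\,dx\longrightarrow1-2\eta.$$
For small $\varepsilon$, induction on $j$ therefore gives $H_j\le1-\eta$ on $[0,a_*+\varepsilon]$. This contradicts the definition of $a_*$.

**Two explicit cases.** For $p=1$, equation (2.1) reads $H'=1/(1-H)$, so $a_*=1/2$. For $p=2$, it reads $H''=2/(1-H)$ with $H(0)=H'(0)=0$. Hence $H'=2\sqrt{-\log(1-H)}$, and
$$a_*=\int_0^1\frac{dx}{2\sqrt{-\log(1-x)}}=\frac{\sqrt\pi}2.$$

**Divergence.** Let $p\le2$, and suppose that $Q:=\int_0^{a_*}q^2\,d(s^p)$ is finite. Subtracting (2.1) at $a_*-s$ from its limit at $a_*$ gives
$$\frac1{q(s)}=\int_0^{a_*}q(r)\,p\big[r^{p-1}-(r-s)^{p-1}\mathbf 1_{\{r>s\}}\big]\,dr.$$
For $r>s$, the bracket lies between $0$ and $sr^{p-2}$. By the Cauchy–Schwarz inequality,
$$q(s)^{-2}\le Q\Big(s^p+ps^2\int_s^1r^{p-3}\,dr\Big)\le pQs^p\big(1+\log(1/s)\big).$$
Consequently,
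$$Q\ge\frac1Q\int_0^{a_*}\frac{ds}{s\,(1+\log(1/s))}=\infty,$$
which is a contradiction. ∎

*Proof of Lemma 5.3.* The first assertion is the Cauchy–Schwarz inequality applied to $\mathbb E[Z\mathbf 1_{\mathcal E}]$.

In (a), the density is $Z=e^{-\int w}\prod_{y\in\Pi}(1+w(y))$. The exponential formula for Poisson processes gives
$$\mathbb EZ^2=\exp\Big(-2\int w+\int\big((1+w)^2-1\big)\Big)=\exp\Big(\int w^2\Big).$$
In (b), after rescaling, the $i$th rate changes from $1$ to $r_i=1/(1-\beta_i)$. This contributes the factor $r_i^2/(2r_i-1)=1/(1-\beta_i^2)$. ∎
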